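\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter\let\c@equation=\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\E}{\mathcal E}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Th}{\operatorname{TH}}

\begin{document}

\title[The Thom isomorphism and higher Hochschild homology]
{The Thom isomorphism and higher topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlichtkrull's formula for the higher topological
Hochschild homology of a commutative Thom $S$-algebra, with arbitrary
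coefficients and including the multiplicative statement. The Yoneda lemma
reduces the formula for a general based simplicial set to the case of $S^0$.
That case is the Thom isomorphism, and it comes from a single shear map.
\end{abstract}

\maketitle

\section{Introduction}
A commutative $S$-algebra $T$, a $T$-module $M$, and a based simplicial set $X$
determine a $T$-module $\mathcal L_X(T,M)$, the Loday construction. In each
simplicial degree it is the smash product of a copy of $M$ for the base point
and a copy of $T$ for every other simplex. The circle gives topological
Hochschild homology $\Th(T,M)$, the spheres give the topological form of
Pirashvili's higher Hochschild homology \cite{Pi}, and the tori give the
iterated theory studied by Brun, Carlsson, and Dundas \cite{BCD}.

Schlichtkrull \cite{Sch} determined all of these for Thom spectra. Write $BF$
for the classifying space of stable spherical fibrations. A map of $E_\infty$
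spaces $f\co A\to BF$ has a Thom spectrum $T(f)$ which is a commutative
$S$-algebra; $MO$, $MSO$, and $MU$ are examples. If $A$ is grouplike, that is,
if $\pi_0A$ is a group, then $A$ is the infinite loop space of a connective
spectrum $\mathbf A$. Our aim is a simpler proof of the main theorem of
\cite{Sch}.

\begin{maintheorem}[Schlichtkrull]\label{main}
Suppose that $A$ is a grouplike $E_\infty$ space and that $f\co A\to BF$ is an
$E_\infty$ map. For every $T(f)$-module $M$ and every based simplicial set $X$
there is an equivalence of $T(f)$-modules
$$
\mathcal L_X(T(f),M)\simeq M\wedge\Omega^\infty(\mathbf A\wedge X)_+,
$$
natural in $f$, $M$, and $X$. When $M$ is a commutative $T(f)$-algebra, it is
an equivalence of commutative $M$-algebras, and so in particular of $E_\infty$
$S$-algebras.
\end{maintheorem}

As in \cite{Sch}, the left hand side is the derived Loday construction. For
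$X=S^1$ the theorem says that $\Th(T(f),M)\simeq M\wedge BA_+$. For $X=S^0$ and
$M=T(f)$ it is the multiplicative form of Mahowald's Thom isomorphism
\cite{Mah},
\begin{equation}\label{thomiso}
T(f)\wedge T(f)\simeq T(f)\wedge A_+.
\end{equation}
We shall see that this one case implies all the others, as long as the two sides
are regarded as \emph{augmented} commutative $T(f)$-algebras. The implication is
a string of four equivalences of mapping spaces, and it uses nothing about Thom
spectra. To prove (\ref{thomiso}) itself we only need to know the Thom spectra
of a product and of a trivial fibration.

The earlier proofs compare the Loday construction with a Thom spectrum for every
$X$. Schlichtkrull does so by means of a new homotopy invariant model of the
Loday construction, connectivity estimates, and an analysis of operad actions
on homotopy colimits. Blumberg \cite{Bl} shows that the Thom spectrum functor
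preserves indexed colimits of $E_\infty$ objects, and Klang \cite{Kl} proves a
related result for factorization homology. The simplest proof known to us is
that of Rasekh, Stonek, and Valenzuela \cite{RSV}, who treat $M=T(f)$ over a
general ground ring. We follow them in using $\infty$-categories to avoid
questions of cofibrancy. They prove that the Thom spectrum functor commutes with
tensoring by a space (their Proposition 4.10), split the tensor $X\otimes A$ of
$E_\infty$ groups (their Proposition 3.5), apply the product formula, and
identify the complementary factor with $\Omega^\infty(\mathbf A\wedge X)$. In
the proof below the commutation theorem is not needed, nor is the universal
property of Thom ring spectra from \cite{AB}. No tensor of $E_\infty$ groups is
formed, so there is none to split or identify. Whatever $X$ may be, the only
Thom spectra that occur are those over a point, over $A$, and over $A\times A$.

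The ingredients of the argument are known, and our contribution is the
observation that they suffice. The closest precedent is the calculation of the
cotangent complex of $T(f)$ by Basterra and Mandell \cite{BM}, who extend
scalars to $T(f)$ and use (\ref{thomiso}) to pass to a group ring. We apply
their idea to the Loday construction. For the circle the same device is
familiar from proofs of B\"okstedt periodicity, see \cite{KN}. The shear map is
the classical source of (\ref{thomiso}); a version for each finite based set
appears in \cite{Sch}, and structured Thom isomorphisms are proved in
\cite{ABG} and \cite{AB}. Tensors of based spaces with augmented algebras were
studied by Kuhn \cite{Ku}, and the method of identifying a Loday construction
by the functor it corepresents is used for Hopf algebra spectra in
\cite{HKLRZ}, Section~3.

\subsection*{Organization of the paper}
Section \ref{lodaysection} recalls the Loday construction, and Section
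\ref{thomsection} recalls group rings and Thom spectra. The material in these
two sections is standard. Theorem \ref{main} is proved in Section
\ref{proofsection}.

\subsection{Notation and conventions}
We work in the $\infty$-categories of spaces and spectra, so that smash
products, colimits, fibers, and mapping spaces are all derived, and a
commutative $S$-algebra is the same as an $E_\infty$ ring spectrum. Remark
\ref{chains} translates the result into a chain of point-set level maps. We
write $\Sp$ for spectra and $\E$ for $E_\infty$ spaces. Besides the Yoneda lemma
(\cite{HTT}, 5.1.3.1), we use the following basic facts from \cite{HA}.
\begin{itemize}
\item The coproduct of two commutative $S$-algebras is their smash product, and
the coproduct of two $E_\infty$ spaces is their cartesian product (3.2.4.7).
\item Filtered colimits and realizations of commutative $S$-algebras are formed
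in spectra (3.2.3.2).
\item The functor $\Omega^\infty$ is an equivalence from connective spectra to
grouplike $E_\infty$ spaces (5.2.6.26).
\end{itemize}

A commutative $T$-algebra is a commutative $S$-algebra under $T$. We write
$\Map_T$ for the space of maps of commutative $T$-algebras and $\Map_*$ for the
space of based maps. An \emph{augmentation} of a commutative $T$-algebra $C$ is
a map of commutative $T$-algebras $C\to T$. It provides $\Map_T(C,R)$ with a
base point $C\to T\to R$, naturally in $R$. We regard $T\wedge T$ as a
$T$-algebra through the first factor, augmented by the multiplication.

\section{The Loday construction}\label{lodaysection}
Let $T$ be a commutative $S$-algebra. For a space $X$, let $X\otimes T$ be the
colimit in commutative $S$-algebras of the constant diagram on $X$ with value
$T$. Thus
\begin{equation}\label{tensor}
\Map_S(X\otimes T,R)\simeq\Map(X,\Map_S(T,R)).
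\end{equation}
A base point of $X$ makes $X\otimes T$ a commutative $T$-algebra.

We recall how this describes the Loday construction; compare \cite{MSV}. For a
finite based set $X$, the definition is
$\mathcal L_X(T,M)=M\wedge\bigwedge_{x\neq *}T$, with based maps acting by the
unit and multiplication of $T$ and its action on $M$. Since the smash product is
the coproduct of commutative $S$-algebras, this says that
\begin{equation}\label{loday}
\mathcal L_X(T,M)\simeq M\wedge_T(X\otimes T).
\end{equation}
The definition is extended to all based sets by filtered colimits, and then to
based simplicial sets by realization. The right hand side of (\ref{loday})
commutes with both operations, and the homotopy type of a simplicial set $X$ is
the realization of the discrete spaces $X_k$. Hence (\ref{loday}) holds
naturally for all based simplicial sets. If $M$ is a commutative $T$-algebra,
the same reasoning takes place in commutative $M$-algebras.

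\begin{lemma}\label{tensormaps}
For a based space $X$ and a commutative $T$-algebra $R$ there is a natural
equivalence
$$
\Map_T(X\otimes T,R)\simeq\Map_*(X,\Map_T(T\wedge T,R)).
$$
\end{lemma}
\begin{proof}
Let $u\co T\to R$ be the structure map. By (\ref{tensor}), the left hand side is
the fiber over $u$ of evaluation at the base point,
$$
\Map(X,\Map_S(T,R))\to\Map_S(T,R).
$$
This fiber is the space of based maps from $X$ to $(\Map_S(T,R),u)$. Restriction
to the second smash factor is an equivalence from $\Map_T(T\wedge T,R)$ to
$\Map_S(T,R)$, and it takes the base point to $u$.
\end{proof}

\section{Group rings and Thom spectra}\label{thomsection}

\subsection{Group rings and units}
The functor $\Sigma^\infty_+$ is symmetric monoidal, so it takes an $E_\infty$
space $B$ to a commutative $S$-algebra $S[B]$. The right adjoint of $S[-]$ takes
$R$ to the space $\Omega^\infty R$ with its multiplicative $E_\infty$ structure.
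The invertible components of the latter form a grouplike $E_\infty$ space
$GL_1R$, whose connective spectrum is denoted $gl_1R$. We augment the
commutative $T$-algebra $T\wedge B_+=T\wedge S[B]$ by the projection $B\to *$.
The next lemma is the usual adjunction for the spectrum of units, see
\cite{ABGHR}.

\begin{lemma}\label{groupringmaps}
For a connective spectrum $E$ and a commutative $T$-algebra $R$ there is a
natural equivalence of based spaces
$$
\Map_T(T\wedge\Omega^\infty(E)_+,R)\simeq\Map_{\Sp}(E,gl_1R).
$$
\end{lemma}
\begin{proof}
By adjunction the left hand side is
$\Map_{\E}(\Omega^\infty E,\Omega^\infty R)$. An $E_\infty$ map with grouplike
domain lands in the invertible components, so this is
$\Map_{\E}(\Omega^\infty E,GL_1R)$. Since $E$ is connective, this in turn is
$\Map_{\Sp}(E,gl_1R)$. On both sides the base point is induced by $E\to 0$.
\end{proof}

\subsection{The Thom spectrum functor}
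We identify $BF$ with the space of spectra equivalent to $S$, an $E_\infty$
space under the smash product. The Thom spectrum of a map $g\co B\to BF$ is then
$T(g)=\colim_Bg$. The equivalences
$$
(\colim_{b\in B}g(b))\wedge(\colim_{c\in C}h(c))\simeq
\colim_{(b,c)\in B\times C}g(b)\wedge h(c)
$$
are part of a symmetric monoidal structure on this functor from spaces over $BF$
to spectra, see \cite{ABG}, Section 8. The commutative Thom $S$-algebra is
defined by passing to commutative monoids, which gives a functor $T$ from
$\E/BF$ to commutative $S$-algebras. The paper \cite{Sch} uses the symmetric
spectrum model of $T$ from \cite{Sch2}. The two functors are equivalent,
compatibly with their $E_\infty$ structures, by \cite{HSS}, Theorem 1.8 and
Section~9; we need this only to know that $T(f)$ means the same here as in
\cite{Sch}.

We shall use just two properties of the functor $T$ on $\E/BF$.
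\begin{itemize}
\item[(T1)] It preserves finite coproducts.
\item[(T2)] Its value on the trivial map $B\to *\to BF$ is $S[B]$, naturally in
the $E_\infty$ space $B$.
\end{itemize}
Property (T1) is the product formula displayed above, together with $T(*)=S$.
Property (T2) holds because $B\mapsto\colim_BS$ is $\Sigma^\infty_+$, the unique
colimit preserving symmetric monoidal functor from spaces to spectra
(\cite{HA}, Section 4.8.1).

\section{The Loday construction on a Thom spectrum}\label{proofsection}
An elementary observation explains the argument. If a group $G$ acts freely and
transitively on a set $P$, then a function $X\to P$ with a prescribed value at
the base point is the same as a based function $X\to G$. For us the roles of $P$
and $G$ are played by $\Map_S(T(f),R)$ and $\Map_{\Sp}(\mathbf A,gl_1R)$. The
proposition below corresponds to this observation, and the lemma after it
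verifies the hypothesis.

\begin{proposition}\label{reduction}
Let $T$ be any commutative $S$-algebra, let $\mathbf A$ be a connective
spectrum, and put $A=\Omega^\infty\mathbf A$. An equivalence of augmented
commutative $T$-algebras $\theta\co T\wedge T\to T\wedge A_+$ determines an
equivalence of commutative $T$-algebras
$$
X\otimes T\simeq T\wedge\Omega^\infty(\mathbf A\wedge X)_+,
$$
natural in the based space $X$ and in $(T,\mathbf A,\theta)$.
\end{proposition}

\begin{lemma}\label{shear}
Let $f\co A\to BF$ be an $E_\infty$ map with $A$ grouplike, and put $T=T(f)$.
There is an equivalence of augmented commutative $T$-algebras
$\theta\co T\wedge T\to T\wedge A_+$, natural in $f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{shear} we may apply Proposition \ref{reduction} to $T=T(f)$.
Together with (\ref{loday}) this gives natural equivalences
\begin{align*}
\mathcal L_X(T,M)\simeq M\wedge_T(X\otimes T)
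&\simeq M\wedge_T\bigl(T\wedge\Omega^\infty(\mathbf A\wedge X)_+\bigr)\\
&\simeq M\wedge\Omega^\infty(\mathbf A\wedge X)_+.
\end{align*}
If $M$ is a commutative $T$-algebra, then $M\wedge_T(-)$ is a functor from
commutative $T$-algebras to commutative $M$-algebras, and all three are
equivalences of commutative $M$-algebras.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
For every commutative $T$-algebra $R$ we have
\begin{align*}
\Map_T(X\otimes T,R)
&\simeq\Map_*(X,\Map_T(T\wedge T,R))\\
&\simeq\Map_*(X,\Map_{\Sp}(\mathbf A,gl_1R))\\
&\simeq\Map_{\Sp}(\mathbf A\wedge X,gl_1R)\\
&\simeq\Map_T(T\wedge\Omega^\infty(\mathbf A\wedge X)_+,R).
\end{align*}
The first equivalence is Lemma \ref{tensormaps}. The second is given by $\theta$
and Lemma \ref{groupringmaps} for $E=\mathbf A$; base points are preserved
because $\theta$ is augmented. The third is the adjunction defining
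$\mathbf A\wedge X$. The last is Lemma \ref{groupringmaps} for the connective
spectrum $E=\mathbf A\wedge X$. Each step is natural in $R$ and in all the other
data, so the Yoneda lemma gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shear}]
We work in the $\infty$-category $\E/A$ of $E_\infty$ spaces over $A$. Let $A_1$
be the identity map of $A$, which is the terminal object, and let $A_0$ be the
trivial map $A\to *\to A$. Coproducts in $\E/A$ are formed in $\E$. Hence
$A_1\sqcup A_1$ is the multiplication $A\times A\to A$, while $A_1\sqcup A_0$ is
the first projection $A\times A\to A$. The diagonal of $A$ is an $E_\infty$
section of this projection, that is, a morphism $A_1\to A_1\sqcup A_0$. Define
$$
\sigma\co A_1\sqcup A_1\to A_1\sqcup A_0
$$
to be the canonical inclusion on the first summand and the diagonal on the
second. This construction is natural in $A$.

The underlying map of spaces is the shear map $(a,b)\mapsto(ab,b)$. It commutes
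with the second projections, and on the fiber over $b$ it is translation by $b$,
which is an equivalence as $A$ is grouplike. So $\sigma$ is an equivalence. It
is a morphism under $A_1$ by definition. Because $A_1$ is terminal, it is in an
essentially unique way a morphism of objects under and over $A_1$.

Now apply the functor $g\mapsto T(f\circ g)$ from $\E/A$ to commutative
$S$-algebras. It takes $A_1$ to $T$, it takes $A_0$ to $S[A]$ by (T2), and it
preserves finite coproducts by (T1). Thus $\sigma$ becomes an equivalence
$$
\theta\co T\wedge T\to T\wedge S[A]
$$
of commutative $S$-algebras under and over $T$. It remains to check that the two
maps to $T$ are the intended augmentations, and for this it is enough to
restrict them to the second smash factors. In the domain we get the map induced
by $A_1\to A_1$, which is the identity of $T$. In the target we get the map
induced by $A_0\to A_1$. This morphism factors through the object $*\to A$, so
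by the naturality in (T2) it induces $S[A]\to S\to T$, as required.
\end{proof}

\begin{remark}
Properties (T1) and (T2) also hold when $S$ is replaced by a commutative
$S$-algebra $k$ and $BF$ by the space of invertible $k$-modules, see \cite{ABG},
Section~8. With smash products and tensors of algebras taken over $k$, the proof
is unchanged, so it also gives \cite{RSV}, Theorem 4.13.
\end{remark}

\begin{remark}\label{chains}
In \cite{Sch} the theorem is phrased as a chain of natural stable equivalences
of symmetric spectra. Such a chain is obtained by the usual rectification. Fix
$f$ and a cofibrant model $T$ of $T(f)$, and pass to simplicial symmetric
spectra. Since $E_\infty$ algebras can be functorially replaced by strictly
commutative ones \cite{EM}, both sides of the equivalence in Proposition
\ref{reduction} are represented by strict functors of $X$ with values in
commutative $T$-algebras. By \cite{HA}, 1.3.4.25, two small diagrams in a
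combinatorial model category which are equivalent in the underlying
$\infty$-category are joined by a chain of natural weak equivalences. This gives
a chain on finite based simplicial sets. Both functors preserve filtered
homotopy colimits, so taking the homotopy colimit over the finite based
subcomplexes of $X$ extends the chain to all $X$. Applying the derived functor
of $M\wedge_T(-)$ gives the chain in the theorem, natural in $X$ and $M$, and
multiplicative when $M$ is a commutative $T$-algebra.
\end{remark}

\end{document}
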